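\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Non-fixation on periodic planar graphs]{A short proof of non-fixation for the zero-temperature stochastic Ising model on periodic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Santis and Lelli proved that, on a connected plane graph with the planar shrink property and with translation and rotation symmetries, every spin of the zero-temperature stochastic Ising model with initial density $1/2$ flips infinitely often almost surely. We give a short proof based on convexity. It needs only two independent translations and no rotation.
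\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zero-temperature stochastic Ising model $(\sigma_t)_{t\geq0}$ on a planar graph. The spins are initially independent, and equal to $+1$ with probability $p$ and to $-1$ otherwise. At rate one, each vertex adopts the spin of the majority of its neighbours, using a fair coin when there is no majority.

A vertex \emph{fixates} if its spin is eventually constant. In the terminology of \cite{GNS}, the model is of \emph{type $\I$} if almost surely no vertex fixates. For $p=1/2$, Nanda, Newman and Stein \cite{NNS} showed that the model on $\Z^2$ is of type $\I$, and its recurrent configurations were then studied in \cite{CDN}. De Santis and Lelli \cite[Theorem~4]{DL} extended the result of \cite{NNS} to plane graphs that have the \emph{planar shrink property} and are invariant under a translation and under a rotation of order $3$ or $4$. Their proof, the only one known to us, first deduces that clusters grow from the theorem of \cite{NNS} on energy-lowering flips. It then builds large crosses by means of the FKG inequality and the rotation, fills in their convex hulls, and ends with a coupling and an estimate on the density of the spins that have never flipped. A similar scheme is applied to one-dimensional graphs in \cite{D}.

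Our main result (Theorem~\ref{t:main}) contains the theorem of De Santis and Lelli, and does not require the rotation. The proof uses no energy estimate, correlation inequality or coupling.

The strategy is as follows. Call a set of vertices \emph{stable} if each of its vertices has a strict majority of its neighbours in the set. The vertices that fixate at $+1$ and at $-1$ are contained in two disjoint stable sets $S$ and $T$ (Lemma~\ref{l:stable}). The planar shrink property forces the edges at every vertex to come in opposite pairs (Lemma~\ref{l:pairs}), so $T$ cuts the plane into convex regions (Lemma~\ref{l:convex}). The region containing a vertex $v\in S$ must then contain a whole line through $v$ in a lattice direction (Theorem~\ref{t:line}). But if $v$ fixates at $-1$ with positive probability, then by ergodicity every such line contains a vertex that fixates at $-1$. Hence $v$ cannot fixate at $+1$, which contradicts the symmetry between the two signs.

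Several ingredients come from earlier work. Playing the spin-flip symmetry against ergodicity in lattice directions is the idea used for $\Z^2$ in \cite{NNS}. Lemma~\ref{l:stable} combines the recurrence argument of \cite{CDN,GNS} with the usual comparison with bootstrap percolation (see e.g.\ \cite{FSS}). Stable sets appear in \cite[Theorem~2]{DL} and are so named in \cite{D}. Lemma~\ref{l:convex} is an instance of the classical local criteria for convexity \cite{LW,T}. All our lemmas are proved in full.

Section~\ref{s:prel} introduces the graphs and the model and proves the preliminary lemmas. Section~\ref{s:main} contains the convexity argument and the main theorem. Section~\ref{s:ex} characterizes the planar shrink property and gives an example.

\section{Preliminaries}\label{s:prel}

In Subsection~\ref{s:graphs} we draw some geometric consequences of the planar shrink property. In Subsection~\ref{s:model} we define the process and relate fixation to stable sets.

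\subsection{Notation and basic properties of periodic graphs}\label{s:graphs}

A \emph{plane graph} $G=(V,E)$ is a simple graph with $V\subset\R^2$ whose edges are drawn as arcs that do not cross. The arcs need not be straight. For $S\subset V$, we write $\deg_S(v)$ for the number of neighbours of $v$ in $S$.

\begin{definition}
A plane graph is \emph{periodic} if it is infinite and connected, has bounded degree, has finitely many vertices in each ball, and there is a lattice $\Lambda\subset\R^2$ of rank two such that $v\mapsto v+z$ is a graph automorphism for every $z\in\Lambda$.
\end{definition}

\begin{remark}\label{r:G}
The class $\G$ of \cite{DL} is defined in the same way, but with the following condition in place of the last one: a translation by some $\bar x\neq0$ and a rotation $R$ of angle $2\pi/a$ about the origin, with $a\in\{3,4\}$, map $V$ into $V$ and preserve adjacency and non-adjacency. Every $G\in\G$ is periodic. Indeed, $R$ is an automorphism because $R^a$ is the identity. By conjugation, the translations by $R\bar x,\dots,R^{a-1}\bar x$ have the same property as the translation by $\bar x$. The composition of these $a$ translations is the identity, so they are automorphisms, and we can take $\Lambda=\Z\bar x+\Z R\bar x$.
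\end{remark}

\begin{definition}[{\cite{DL}}]
A plane graph has the \emph{planar shrink property} if, whenever $S\subset V$ and $H$ is a closed half-plane such that $S\cap H$ is finite and non-empty, some $u\in S\cap H$ satisfies $\deg_S(u)\leq\deg_{V\setminus S}(u)$.
\end{definition}

\begin{definition}
A set $S\subset V$, possibly empty or infinite, is \emph{stable} if $\deg_S(u)>\deg_{V\setminus S}(u)$ for all $u\in S$.
\end{definition}

From here to the end of Section~\ref{s:main}, $G$ is a periodic plane graph with the planar shrink property. To an edge $\{u,w\}$ we associate the \emph{edge vectors} $\pm(w-u)$ and the \emph{chord} $[u,w]$, that is, the closed segment from $u$ to $w$. Directions of edges always refer to their chords. There are finitely many edges modulo $\Lambda$. Hence there are finitely many edge vectors, and each ball meets finitely many chords. For $S\subset V$, let $[S]$ be the union of the chords of the edges with both endpoints in $S$. This is a closed subset of $\R^2$.

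\begin{lemma}\label{l:pairs}
The edges at any vertex $v$ can be partitioned into pairs that leave $v$ in opposite directions.
\end{lemma}

\begin{proof}
Let $L$ be a line through $v$ that contains no neighbour of $v$, and let $S$ consist of $v$ and its neighbours on one side of $L$. The closed half-plane on the other side meets $S$ only in $v$, so $\deg_S(v)\leq\deg(v)/2$. This applies to both sides, so each side contains exactly half of the neighbours of $v$. Now turn $L$ about $v$. When it passes a position containing neighbours of $v$, a given side gains the neighbours on one ray from $v$ and loses those on the opposite ray. Therefore opposite rays contain equally many neighbours.
\end{proof}

We fix such a pairing at one vertex of each $\Lambda$-orbit and extend it by translation. If $S$ is stable and $v\in S$, more than half of the edges at $v$ lead to $S$, so
\begin{equation}\label{e:pair}
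\text{both edges of some pair at $v$ lead to vertices of $S$.}
\end{equation}
In particular, a stable set $S$ satisfies $S\subset[S]$, and
\begin{equation}\label{e:mid}
\text{each point of $[S]$ is the midpoint of a non-trivial segment contained in $[S]$.}
\end{equation}

Starting from any edge and following the pairs in both directions, we obtain a doubly infinite path, which we call a \emph{track}. Its vertices lie in order along a straight line, and its chords cover this line. Each edge belongs to exactly one track, and $\Lambda$ maps tracks to tracks. Two of the infinitely many edges of a track $P$ differ by some non-zero $z\in\Lambda$, and then $P+z=P$. In particular,
\begin{equation}\label{e:rat}
\text{each edge vector is parallel to a non-zero vector of $\Lambda$.}
\end{equation}

The next two lemmas serve only to allow for curved edges. If the edges of $G$ are drawn as segments, both are immediate from the definition of a plane graph.

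\begin{lemma}\label{l:chords}
If two non-parallel chords meet at a point $x$, then $x$ is an endpoint of both.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the tracks of the two edges. If they share a vertex, that vertex is $x$, and the claim follows because no vertex of a track is interior to a chord of the same track.

Suppose that they share no vertex, and let $\gamma$ be a shortest path in $G$ from $P$ to $Q$. Choose non-zero $y,z\in\Lambda$ with $P+y=P$ and $Q+z=Q$. These vectors are linearly independent. After replacing them by large multiples, we may assume that the vertices of $\gamma$ lie in
\[
\Pi=\{x+sy+tz:\ |s|,|t|<1/2\}.
\]
For $i,j\in\{1,2,3\}$, put $P_j=P+jz$ and $Q_i=Q+iy$. The translation by $iy+jz$ maps $P$ to $P_j$ and $Q$ to $Q_i$, so these six tracks are pairwise vertex-disjoint. The nine parallelograms $\Pi+iy+jz$ are disjoint, and $P_j$ and $Q_i$ are the only ones among the six tracks with vertices in $\Pi+iy+jz$. Thus the nine paths $\gamma+iy+jz$ are disjoint, join each $P_j$ to each $Q_i$, and meet the six tracks only at their ends. This gives a $K_{3,3}$ minor of a finite subgraph of $G$, contradicting planarity.
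\end{proof}

\begin{lemma}\label{l:disjoint}
If $S$ and $T$ are disjoint stable sets, then $[S]\cap[T]=\emptyset$.
\end{lemma}

\begin{proof}
Let $X=[S]\cap[T]$. All chords through a point $x\in X$ are parallel. Otherwise, by Lemma~\ref{l:chords}, each of them would have $x$ as an endpoint, and so $x\in S\cap T$.

If $X$ is non-empty, it meets the line $L$ of some track. Since $L$ is covered by the chords of this track, every chord through a point of $X\cap L$ lies in $L$. By \eqref{e:mid}, applied to $S$ and to $T$, the closed set $X\cap L$ is therefore also open in $L$, so it equals $L$. But then no edge leaves $L$, which is impossible because $G$ is connected and $V\not\subset L$.
\end{proof}

\subsection{The $I(G,p)$-model}\label{s:model}

We attach to the vertices independent and identically distributed marks. The mark of $v$ has three independent parts: an initial spin $\sigma_0(v)$, equal to $+1$ with probability $p$ and to $-1$ otherwise, a Poisson clock of rate one, and a sequence of fair coins. When its clock rings, $v$ flips if more than half of its neighbours disagree with it, and uses its next coin to decide whether to flip if exactly half of them do. This is the Harris construction (see e.g.\ \cite{L}) of the Markov process on $\Sigma=\{-1,+1\}^V$ that is called the \emph{$I(G,p)$-model} in \cite{DL}. The trajectory is a measurable function of the marks, and this function commutes with the translations in $\Lambda$.

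We say that the flip at $u$ is \emph{allowed} in $\eta\in\Sigma$ if at least half of the neighbours of $u$ disagree with $u$, and we write $\eta^u$ for the configuration after the flip.

We shall use L\'evy's form of the Borel--Cantelli lemma \cite[Theorem~12.15]{W}: if $(\F_n)$ is a filtration and $B_n\in\F_n$, then $B_n$ occurs infinitely often almost surely on the event $\{\sum_n\mP(B_{n+1}\mid\F_n)=\infty\}$.

\begin{lemma}\label{l:stable}
Almost surely there are disjoint stable sets $S$ and $T$ such that $S$ contains all vertices that fixate at $+1$, and $T$ contains all vertices that fixate at $-1$.
\end{lemma}

\begin{proof}
Let $W$ be the set of subsequential limits of $(\sigma_n)_{n\in\N}$ in the compact space $\Sigma$. It is closed and non-empty, and $\eta\in W$ if and only if, for each finite $A\subset V$, we have $\sigma_n|_A=\eta|_A$ for infinitely many $n$.

Fix a vertex $u$, a finite set $A$ containing $u$ and its neighbours, and a pattern $\xi\in\{-1,+1\}^A$ in which the flip at $u$ is allowed. Let $\F_n$ be generated by the process up to time $n$. With probability $e^{-|A|}$, independently of $\F_n$, the clock of $u$ rings exactly once during $(n,n+1]$ and no other clock in $A$ rings. Hence
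\[
\mP\bigl(\sigma_{n+1}|_A=\xi^u\mid\F_n\bigr)\geq\tfrac12e^{-|A|}
\quad\text{on the event }\{\sigma_n|_A=\xi\}.
\]
By L\'evy's lemma, almost surely, if $\xi$ appears infinitely often then so does $\xi^u$. There are countably many triples $(u,A,\xi)$, so almost surely $W$ is closed under allowed flips.

On this event, choose $\eta\in W$. Starting from $\eta$, run through a sequence in which every vertex appears infinitely often, and change the spin at the current vertex from $+1$ to $-1$ whenever this flip is allowed. The resulting configurations belong to $W$ and decrease to a limit $\eta'\in W$. The set $S=\{u:\eta'(u)=+1\}$ is stable. Indeed, if the flip at some $u\in S$ were allowed in $\eta'$, it would be allowed at all sufficiently late steps, and so it would have been made. Moreover $\eta=+1$ on $S$. A vertex that fixates at $+1$ has spin $+1$ in every element of $W$, so it belongs to $S$.

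Starting again from $\eta$ with the signs exchanged, we obtain a stable set $T$ on which $\eta=-1$ and which contains all vertices that fixate at $-1$. The values of $\eta$ show that $S\cap T=\emptyset$.
\end{proof}

\section{Main results}\label{s:main}

We first describe the regions into which a stable set divides the plane.

\begin{lemma}\label{l:convex}
If $T$ is stable, then every connected component of $\R^2\setminus[T]$ is open and convex.
\end{lemma}

\begin{proof}
The components are open, so two points of the same component are joined in it by a polygonal line. By induction on the number of its sides, it suffices to prove that if $[x,y]\cup[y,z]$ misses $[T]$, then so does the closed triangle $\Delta$ with corners $x,y,z$. This is clear if the three points are collinear. Otherwise, choose coordinates in which $[x,z]$ is horizontal and $y$ lies above it.

Suppose that the compact set $\Delta\cap[T]$ is non-empty, and let $w$ be the rightmost of its highest points. By \eqref{e:mid}, $[T]$ contains a segment that starts at $w$ and either gains height or runs horizontally to the right. Since $w\notin[x,y]\cup[y,z]$, an initial part of this segment lies in $\Delta$. This contradicts the choice of $w$.
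\end{proof}

The following deterministic statement is all that we need from the geometry of~$G$.

\begin{theorem}\label{t:line}
Let $S$ and $T$ be disjoint stable sets, and let $v\in S$. Then there is a non-zero $z\in\Lambda$ such that the line $v+\R z$ contains no vertex of $T$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:disjoint}, $v$ lies in a component $F$ of $\R^2\setminus[T]$, and every path in $S$ that starts at $v$ has all its vertices in $F$. Let $C$ be the convex set of the linear functionals on $\R^2$ that are bounded above on $F$.

Every $f\in C$ vanishes on some edge vector. Otherwise there is $\delta>0$ with $|f(e)|\geq\delta$ for all edge vectors $e$. By \eqref{e:pair}, each $u\in S$ then has a neighbour $w\in S$ with $f(w)\geq f(u)+\delta$. Iterating from $v$, we find that $f$ is not bounded above on $F$.

Thus the convex set $C$ is covered by the finitely many lines $\{f:f(e)=0\}$, where $e$ is an edge vector, and so it is contained in one of them. By \eqref{e:rat}, there is a non-zero $z\in\Lambda$ with $f(z)=0$ for all $f\in C$. In other words, every open half-plane that contains $F$ has its boundary parallel to $z$. By Lemma~\ref{l:convex}, $F$ is the intersection of these half-planes (the whole plane if there are none). Hence $v+\R z\subset F$, and $F$ is disjoint from $T\subset[T]$.
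\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
If $G$ is a periodic plane graph with the planar shrink property, then the $I(G,1/2)$-model is of type $\I$: almost surely, every vertex flips infinitely often. In particular, this holds for every $G\in\G$ with the planar shrink property.
\end{theorem}

\begin{proof}
Let $A_v^{\pm}$ be the event that $v$ fixates at $\pm1$. Since $p=1/2$, reversing all spins preserves the law of the process, so $\mP(A_v^+)=\mP(A_v^-)$. Suppose that this probability is positive for some $v$.

For a non-zero $z\in\Lambda$, the shift by $z$ acts ergodically on the i.i.d.\ marks, because all its orbits in $V$ are infinite. The event $\bigcup_{n\in\Z}A^-_{v+nz}$ is invariant under this shift and has positive probability, so it has probability one. As $\Lambda$ is countable, almost surely \emph{every} line $v+\R z$ with $z\in\Lambda\setminus\{0\}$ contains a vertex that fixates at $-1$.

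Let $S$ and $T$ be the sets given by Lemma~\ref{l:stable}. Almost surely all these lines meet $T$, so $v\notin S$ by Theorem~\ref{t:line}. Hence $\mP(A_v^+)=0$, a contradiction. Since $V$ is countable, almost surely no vertex fixates. The last assertion follows from Remark~\ref{r:G}.
\end{proof}

\section{Graphs with the planar shrink property and conclusions}\label{s:ex}

The converse of Lemma~\ref{l:pairs} also holds, by the argument of \cite[Theorem~5]{DL}. Suppose that the edges at each vertex come in opposite pairs, and that $S\cap H$ is finite and non-empty. Choose coordinates in which $H$ is the upper half-plane, and let $u$ be the rightmost of the highest vertices of $S\cap H$. One edge of each pair at $u$ leads higher or horizontally to the right, and therefore ends outside $S$. So the planar shrink property is equivalent to the local condition of Lemma~\ref{l:pairs}.

\begin{example}
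The lines $x=k$, $y=k$ and $x+y=2k$, for $k\in\Z$, form a periodic plane graph with vertex set $\Z^2$ that has the planar shrink property. Its three edge directions are not preserved by any rotation of order $3$ or $4$, so this plane graph is not in $\G$. By Theorem~\ref{t:main}, its $I(G,1/2)$-model is nevertheless of type $\I$.
\end{example}

Finally, the hypothesis $p=1/2$ was used only to obtain $\mP(A_v^+)=\mP(A_v^-)$. For any $p\in[0,1]$, the same proof shows that, for each vertex $v$, at least one of the events $A_v^+$ and $A_v^-$ has probability zero.

\begin{thebibliography}{10}

\bibitem{CDN}
F.~Camia, E.~De~Santis, and C.~M. Newman.
\newblock Clusters and recurrence in the two-dimensional zero-temperature stochastic Ising model.
\newblock {\em Ann. Appl. Probab.}, 12(2):565--580, 2002.

\bibitem{D}
E.~De~Santis.
\newblock Zero-temperature stochastic Ising model on one-dimensional quasi-transitive graphs.
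\newblock arXiv:2607.08330, 2026.

\bibitem{DL}
E.~De~Santis and L.~Lelli.
\newblock Zero-temperature stochastic Ising model on planar quasi-transitive graphs.
\newblock arXiv:2306.16816, 2023.

\bibitem{FSS}
L.~R. Fontes, R.~H. Schonmann, and V.~Sidoravicius.
\newblock Stretched exponential fixation in stochastic Ising models at zero temperature.
\newblock {\em Comm. Math. Phys.}, 228(3):495--518, 2002.

\bibitem{GNS}
A.~Gandolfi, C.~M. Newman, and D.~L. Stein.
\newblock Zero-temperature dynamics of $\pm J$ spin glasses and related models.
\newblock {\em Comm. Math. Phys.}, 214(2):373--387, 2000.

\bibitem{LW}
F.~Leja and W.~Wilkosz.
\newblock Sur une propri\'et\'e des domaines concaves.
\newblock {\em Ann. Soc. Polon. Math.}, 2:222--224, 1924.

\bibitem{L}
T.~M. Liggett.
\newblock {\em Interacting particle systems}.
\newblock Springer-Verlag, New York, 1985.

\bibitem{NNS}
S.~Nanda, C.~M. Newman, and D.~L. Stein.
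\newblock Dynamics of Ising spin systems at zero temperature.
\newblock In {\em On Dobrushin's way. From probability theory to statistical physics}, volume 198 of {\em Amer. Math. Soc. Transl. Ser. 2}, pages 183--194. Amer. Math. Soc., Providence, RI, 2000.

\bibitem{T}
H.~Tietze.
\newblock Bemerkungen \"uber konvexe und nicht-konvexe Figuren.
\newblock {\em J. Reine Angew. Math.}, 160:67--69, 1929.

\bibitem{W}
D.~Williams.
\newblock {\em Probability with martingales}.
\newblock Cambridge University Press, Cambridge, 1991.

\end{thebibliography}

\end{document}
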